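# A short proof of the bending limit for viscoelastic rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neukamm and Richter recently proved that quasistatic Kelvin–Voigt evolutions of a thin three-dimensional rod converge, in the bending regime, to the gradient flow of a bending–torsion model. We give a short, self-contained proof of their two main theorems, under weaker hypotheses. Their mutual recovery sequence and refined rigidity estimates are replaced by one first variation, taken in a direction that is an explicit affine function of the deformation.

## 1. Introduction

### Previous results

Mora and Müller [10] derived the static bending–torsion theory of rods from three-dimensional elasticity, using the rigidity theorem of Friesecke, James and Müller [8]; see also Neukamm [12]. Convergence of equilibria was proved in [11]. For Kelvin–Voigt viscoelasticity, Friedrich and Kružík [5, 6] derived linearized and von Kármán plate models, and Friedrich and Machill [7] derived a von Kármán beam model. In these viscoelastic limits the rotations are small.

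The bending regime, where rotations are large, was settled by Neukamm and Richter [13, Theorems 1.3 and 1.4]. To our knowledge theirs is the only proof. Its main step is a lower bound for the local slopes. They approximate the deformation gradient by a $W^{2,\infty}$ field of rotations, and estimate this field and the remainder in a scale of $L^p$ norms [13, Propositions 4.2 and 4.4]. From these they build a two-parameter mutual recovery sequence, which involves four thickness-dependent smoothings [13, Lemma 6.6]. Both steps build on their work on elastoplastic rods [14].

### What is new

Write a deformation as $y=m+hz$, where $m(x_1)$ is its mean over the cross-section and $h$ is the thickness. For a smooth field $A(x_1)$ of skew matrices,

$$
\nu=\int_0^{x_1}Am'+hAz\qquad\text{satisfies}\qquad \nabla_h\nu=A\nabla_hy+h\,(A'z\,|\,0). \tag{1}
$$

This identity is exact. The first term is an infinitesimal rotation and does not change the strain. The second produces the variation of bending and torsion. No approximating rotation appears, and Poincaré's inequality controls $z$ by $\nabla_hy$. The resulting proof differs from that of [13] in four ways.

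1. **Slopes.** The lower bound follows by differentiating once along the line $y+s\nu$. We need no recovery sequence, no $h$-dependent smoothing and no $\lambda$-convexity formula for the slope.
2. **Compactness in space.** This follows from Rellich's theorem applied to the same function $z$. Rigidity is used once, in $L^2$. Rotations on neighbouring cells are never compared, interpolated or differentiated.
3. **Compactness in time.** This is weak compactness in a fixed Hilbert space, so no convergence theorem for varying metric spaces is needed. The second main theorem becomes a corollary of the first.
4. **Hypotheses.** We allow a larger range of regularization exponents. We drop the convexity of the regularizing densities and the Lipschitz continuity of second derivatives.

Several ideas are inherited. The last step is the energy–dissipation argument of Sandier and Serfaty [15]. The description of the limit as a Hilbert space flow in strain variables is from [13]. Formula (1) is an infinitesimal counterpart of the multiplicative ansatz of [13, 14], and we use frame indifference of the regularization as they do. Pairing a weakly convergent stress with a strongly convergent strain increment follows [9, 6]. For related decompositions of rod deformations see [3], and for deformation-dependent test functions in statics see [4].

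We use no lemma of [13] or [14]. Apart from textbook facts, such as the inequalities of Poincaré, Korn, Morrey and Gronwall, our only input is the following.

**Rigidity theorem** [8, Theorem 3.1]. *Let $U\subset\mathbb R^3$ be a bounded Lipschitz domain. For every $f\in H^1(U;\mathbb R^3)$ there is $R\in SO(3)$ with $\|\nabla f-R\|_{L^2}\le c_U\|\operatorname{dist}(\nabla f,SO(3))\|_{L^2}$.*

## 2. Setting and statements

Let $\omega=(0,\ell)$ and $\Omega=\omega\times S$, where $S\subset\mathbb R^2$ is a bounded connected Lipschitz domain. Put $\bar x=x_2e_2+x_3e_3$ and assume $\int_S\bar x=0$. We write $\bar\nabla=(\partial_2,\partial_3)$ and $\nabla_h=(\partial_1\,|\,h^{-1}\bar\nabla)$, where $(\cdot\,|\,\cdot)$ separates the first column of a matrix from the other two. A prime denotes $d/dx_1$, a dot denotes $d/dt$, and $\|\cdot\|_r$ is the $L^r$ norm. Sym and Skew are the symmetric and skew $3\times3$ matrices.

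Fix $p>3$, boundary data $(v_{\rm bc},R_{\rm bc})\in\mathbb R^3\times SO(3)$, and a load $l\in AC([0,T];H^1(\Omega;\mathbb R^3)^*)$. We may assume $0<h\le\min\{1,\ell\}$.

### The three-dimensional model

The state space is

$$
\mathcal Q^h=\{y\in W^{3,p}(\Omega;\mathbb R^3):\ \det\nabla_hy>0\text{ a.e.},\ \ y(0,\cdot)=v_{\rm bc}+hR_{\rm bc}\bar x\}.
$$

With $F=\nabla_hy$ and $C=F^\top F$, set

$$
\begin{aligned}
\mathcal E^h(t,y)&=\mathcal E^h_{\rm el}(y)+\mathcal E^h_{\rm sg}(y)-\langle l(t),y\rangle,\qquad \mathcal E^h_{\rm el}(y)=h^{-2}\int_\Omega W(F),\\
\mathcal E^h_{\rm sg}(y)&=\int_\Omega h^{-\alpha p}H_0(\nabla C)+h^{\beta p}H_1(\nabla F)+h^{\gamma p}H_2(\nabla^2F),\\
\mathcal D^h(y,\hat y)^2&=h^{-2}\int_\Omega\mathscr D^2(\nabla_hy,\nabla_h\hat y).
\end{aligned}
$$

We assume the following for some $c>0$ and all rotations $R,\hat R$.

- **(H1)** $W:GL_+(3)\to[0,\infty]$ is Borel, and is $C^2$ near $SO(3)$. It satisfies $W(RF)=W(F)$, $W(I)=0$ and $W(F)\ge c\operatorname{dist}^2(F,SO(3))$.
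- **(H2)** $\mathscr D$ is a Borel pseudometric on $GL_+(3)$ that vanishes exactly when $F^\top F=\hat F^\top\hat F$. Its square is $C^2$ near $SO(3)\times SO(3)$. It satisfies $\mathscr D(RF,\hat R\hat F)=\mathscr D(F,\hat F)$ and $\mathscr D(I,F)\ge c\operatorname{dist}(F,SO(3))$.
- **(H3)** Each $H_j$ is $C^1$ with $H_j(Z)\ge c|Z|^p$, and $c|\mathrm DH_0(Z)|\le|Z|^{p-1}$. For $j=1,2$ we have $c|\mathrm DH_j(Z)|\le1+|Z|^{p-1}$ and $H_j(RZ)=H_j(Z)$, where matrices act on the first index of $Z$.
- **(H4)** $\alpha>0$, $\ 0<\beta<\gamma$ and $\alpha+\beta<1$.

The hypotheses of [13] imply (H1)–(H4), with $(\alpha,\beta,\gamma)=(\alpha_C,\alpha_F,\alpha_{\mathbb F})$. In particular, the derivative bounds in (H3) follow from (HE3) there. In addition, [13] requires convex $H_j$, Lipschitz second derivatives of $W$ and $\mathscr D^2$, and

$$
\beta<\tfrac23(1-\alpha),\qquad \gamma>\tfrac{p-2}{p}(1-\alpha).
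$$

### The rod models

Let $Q_{\rm el}(G)=\frac12\mathrm D^2W(I)[G,G]$ and $Q_{\rm vi}(G)=\frac12\mathrm D_F^2(\mathscr D^2)(I,I)[G,G]$, where $\mathrm D_F$ acts on the first argument. By (H1) and (H2), these forms are nonnegative, vanish on Skew and are positive definite on Sym. In particular they depend only on $\operatorname{sym}G$.

Let $Y=L^2(\Omega;\mathrm{Sym})$, with the Hilbert norm and inner product given by

$$
\|G\|^2=(G,G)=\int_\Omega Q_{\rm vi}(G).
$$

We write $(\cdot,\cdot)_{\rm el}$ for the symmetric bilinear form of $\int_\Omega Q_{\rm el}$. For $K\in\mathrm{Skew}$, $b\in\mathbb R^3$ and $u\in H^1(S;\mathbb R^3)$, put

$$
\Lambda(K,b,u)=\operatorname{sym}(K\bar x+b\,|\,\bar\nabla u).
$$

We use the same notation when the arguments depend on $x_1$. Define

$$
\begin{aligned}
H^1_{\rm av}&=\Big\{\varphi\in H^1(S;\mathbb R^3):\ \int_S\varphi=0,\ \int_S(\partial_3\varphi_2-\partial_2\varphi_3)=0\Big\},\\
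\mathcal Q^{\rm red}&=\{(v,R)\in H^2(\omega;\mathbb R^3)\times H^1(\omega;SO(3)):\ v'=Re_1,\ v(0)=v_{\rm bc},\ R(0)=R_{\rm bc}\},\\
\mathcal Q^0&=\mathcal Q^{\rm red}\times L^2(\omega)\times L^2(\omega;H^1_{\rm av}).
\end{aligned}
$$

A state $q=(v,R,a,\varphi)\in\mathcal Q^0$ has curvature $K_R=R^\top R'$ and strain $G[q]=\Lambda(K_R,ae_1,\varphi)$. The limit energy and distance are

$$
\mathcal E^0(t,q)=\int_\Omega Q_{\rm el}(G[q])-\langle l(t),v\rangle,\qquad \mathcal D^0(q,\hat q)=\|G[q]-G[\hat q]\|.
$$

For $*\in\{{\rm el},{\rm vi}\}$ and $K\in\mathrm{Skew}$, let $Q_*^{\rm red}(K)$ be the minimum of $\int_SQ_*(\Lambda(K,0,0)+\chi)$ over all $\chi=\Lambda(0,ae_1,\varphi)$ with $a\in\mathbb R$ and $\varphi\in H^1_{\rm av}$. By (4) below, these $\chi$ form a closed subspace of $L^2(S;\mathrm{Sym})$. Hence the minimizer $\chi_*(K)$ exists, is unique and is linear in $K$. The reduced model is

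$$
\mathcal E^{\rm red}(t,v,R)=\int_\omega Q^{\rm red}_{\rm el}(K_R)-\langle l(t),v\rangle,\qquad
\mathcal D^{\rm red}((v,R),(\hat v,\hat R))^2=\int_\omega Q^{\rm red}_{\rm vi}(K_R-K_{\hat R}).
$$

We write $y^h\xrightarrow{\rm red}(v,R)$ if $y^h\to v$ and $\nabla_hy^h\to R$ in $L^2(\Omega)$. We write $y^h\xrightarrow{\rm rod}q$ if, in addition, $h^{-1}(\sqrt{C^h}-I)\rightharpoonup G[q]$ in $L^2(\Omega)$.

### Curves of maximal slope

We use the definitions of [1, 13]. For a system $(\mathcal Q,\mathcal D,\mathcal E)$, the local slope is

$$
|\partial\mathcal E(t)|(q)=\limsup_{0<\mathcal D(q,\hat q)\to0}\frac{(\mathcal E(t,q)-\mathcal E(t,\hat q))^+}{\mathcal D(q,\hat q)}.
$$

The metric derivative $|\dot q|$ of an absolutely continuous curve is the smallest $L^1$ function with $\mathcal D(q(s),q(t))\le\int_s^t|\dot q|$ for all $s\le t$. Such a curve has *maximal slope* if $t\mapsto\mathcal E(t,q(t))$ is absolutely continuous and, for a.e. $t$,

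$$
\frac d{dt}\mathcal E(t,q(t))\le\partial_t\mathcal E(t,q(t))-\tfrac12|\dot q|^2(t)-\tfrac12|\partial\mathcal E(t)|^2(q(t)). \tag{2}
$$

### The theorems

In both theorems we assume (H1)–(H4), and $y^h:[0,T]\to\mathcal Q^h$ are curves of maximal slope for $(\mathcal Q^h,\mathcal D^h,\mathcal E^h)$.

**Theorem A.** *Suppose $y^h(0)\xrightarrow{\rm rod}q_0\in\mathcal Q^0$ and $\mathcal E^h(0,y^h(0))\to\mathcal E^0(0,q_0)$. Then $(\mathcal Q^0,\mathcal D^0,\mathcal E^0)$ has exactly one curve of maximal slope $q$ with $q(0)=q_0$. For every $t\in[0,T]$,*

$$
y^h(t)\xrightarrow{\rm rod}q(t),\qquad\mathcal E^h(t,y^h(t))\to\mathcal E^0(t,q(t)).
$$

**Theorem B.** *Assume $\chi_{\rm el}=\chi_{\rm vi}$. Suppose $y^h(0)\xrightarrow{\rm red}(v_0,R_0)\in\mathcal Q^{\rm red}$ and $\mathcal E^h(0,y^h(0))\to\mathcal E^{\rm red}(0,v_0,R_0)$. Then $(\mathcal Q^{\rm red},\mathcal D^{\rm red},\mathcal E^{\rm red})$ has exactly one curve of maximal slope $(v,R)$ starting at $(v_0,R_0)$. For every $t\in[0,T]$,*

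$$
y^h(t)\xrightarrow{\rm red}(v(t),R(t)),\qquad\mathcal E^h(t,y^h(t))\to\mathcal E^{\rm red}(t,v(t),R(t)).
$$

These contain Theorems 1.3 and 1.4 of [13]. As in those theorems, the curves $y^h$ are given. Their existence is a separate result [13, Theorem 5.1], which we neither use nor reprove.

## 3. The limit is an ODE in a Hilbert space

Let

$$
X=\{\Lambda(K,b,u):\ (K,b,u)\in L^2(\omega;\mathrm{Skew}\times\mathbb R^3\times H^1(S;\mathbb R^3))\}\subset Y.
$$

**Lemma 1.**

*(a) $X$ is a closed subspace of $Y$, and $q\mapsto G[q]$ is an isometric bijection from $\mathcal Q^0$ onto $X$. If $G[q]=\Lambda(K,b,u)$, then $K=K_R$.*

*(b) The function $J(t,G[q]):=\mathcal E^0(t,q)$ is Fréchet differentiable on $X$, and its gradient is Lipschitz, uniformly in $t$. For $\Gamma=\Lambda(\tilde K,b,u)\in X$,*

$$
(\operatorname{grad}J(t,G[q]),\Gamma)=2(G[q],\Gamma)_{\rm el}-\Big\langle l(t),\int_0^{x_1}ARe_1\Big\rangle,\qquad A=\int_0^{x_1}R\tilde KR^\top. \tag{3}
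$$

*(c) The curves of maximal slope of $J$ are exactly the absolutely continuous solutions of $\dot G=-\operatorname{grad}J(t,G)$, and they are determined by $G(0)$. The same holds for the restriction of $J$ to a closed subspace of $X$.*

*Proof.* (a) We first work on a single cross-section. We have $\Lambda(K,b,u)=\Lambda(K,b_1e_1,\varphi)$ with $\varphi=u+(b\cdot\bar x)e_1$. Adding to $\varphi$ a constant and a multiple of $x_3e_2-x_2e_3$ does not change $\Lambda$, so we can arrange $\varphi\in H^1_{\rm av}$.

Next we prove the known estimate (cf. [2])

$$
|K|+|a|+\|\varphi\|_{H^1(S)}\le c_S\|\Lambda(K,ae_1,\varphi)\|_{L^2(S)}\qquad(\varphi\in H^1_{\rm av}). \tag{4}
$$

On the subspace $\{K=0,\ a=0\}$, this is Poincaré's inequality for $\varphi_1$ and Korn's inequality for $(\varphi_2,\varphi_3)$. That subspace has finite codimension, so the operator has closed range, and it suffices to show that it is injective.

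Suppose $\Lambda(K,ae_1,\varphi)=0$. Its $(1,1)$ entry is $a+K_{12}x_2+K_{13}x_3$, so $a=K_{12}=K_{13}=0$. The rest of its first row gives $\bar\nabla\varphi_1=K_{23}(-x_3,x_2)$, and taking the curl gives $K_{23}=0$. Then $\varphi=0$, which proves (4).

Finally, each $K\in L^2(\omega;\mathrm{Skew})$ is the curvature of exactly one $(v,R)\in\mathcal Q^{\rm red}$, obtained by solving $R'=RK$ with $R(0)=R_{\rm bc}$. Squaring (4) and integrating over $\omega$ now gives (a). It also shows that the linear map $G[q]\mapsto K_R$ is bounded.

(b) Let $R,\hat R$ correspond to $K,\hat K$. Integrating $(\hat RR^\top)'=\hat R(\hat K-K)R^\top$ gives

$$
\hat R-R=\Big(\int_0^{x_1}\hat R(\hat K-K)R^\top\Big)R.
$$

So $K\mapsto R$ is Lipschitz from $L^2$ to $L^\infty$. Replacing $\hat R$ by $R$ in the integral therefore causes an error $O(\|\hat K-K\|_2^2)$. Hence $K\mapsto R$ is differentiable, with derivative $\tilde K\mapsto AR$. This derivative is bounded and Lipschitz in $K$, because $R$ is. Since $v=v_{\rm bc}+\int_0^{x_1}Re_1$, (b) follows.

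(c) In a Hilbert space the metric derivative is $\|\dot G\|$, and by (b) the slope is $\|\operatorname{grad}J\|$. Along any absolutely continuous curve, $J(t,G(t))$ is absolutely continuous, and the chain rule gives

$$
\frac d{dt}J(t,G)-\partial_tJ(t,G)+\tfrac12\|\dot G\|^2+\tfrac12\|\operatorname{grad}J\|^2=\tfrac12\|\dot G+\operatorname{grad}J\|^2, \tag{5}
$$

where $\partial_tJ=-\langle\dot l,v\rangle$. So (2) is equivalent to the ODE. Uniqueness follows from (b) and Gronwall's lemma. The same argument applies on a closed subspace. ∎

## 4. Sequences of bounded energy

In this section and the next, $h\to0$ along a sequence, and $y=y^h\in\mathcal Q^h$ satisfies

$$
\mathcal E^h_{\rm el}(y)+\mathcal E^h_{\rm sg}(y)\le M. \tag{6}
$$

We often drop the superscript $h$. The constants in $\lesssim$ may depend on $M$, but not on $h$ or $y$.

### Small strains

By (H1) and (H3),

$$
\|\operatorname{dist}(F,SO(3))\|_2\lesssim h,\qquad\|\nabla C\|_p\lesssim h^\alpha,\qquad\|\nabla F\|_p\lesssim h^{-\beta},\qquad\|\nabla^2F\|_p\lesssim h^{-\gamma}. \tag{7}
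$$

Since $\det F>0$, we have $\operatorname{dist}(F,SO(3))=|\sqrt C-I|$, and hence $\|C-I\|_1\lesssim h$. As $p>3$, the inequalities of Morrey and Poincaré give

$$
\|C-I\|_\infty\lesssim\|C-I\|_1+\|\nabla C\|_p\lesssim h^\alpha. \tag{8}
$$

Thus $F$ is uniformly bounded and uniformly close to $SO(3)$. We work with the Green strain

$$
E=\frac{C-I}{2h}=\frac{\sqrt C+I}2\cdot\frac{\sqrt C-I}h.
$$

It is bounded in $L^2$, and $E-h^{-1}(\sqrt C-I)\to0$ in $L^2$. So we may use $E$ in the definition of $\xrightarrow{\rm rod}$.

For small $U,V\in\mathrm{Sym}$, put $w(U)=W(\sqrt{I+2U})$ and $d(U,V)=\mathscr D^2(\sqrt{I+2U},\sqrt{I+2V})$. Frame indifference gives $W(F)=w(hE)$ and $\mathscr D^2(F,\hat F)=d(hE,h\hat E)$.

The functions $w$ and $d$ are $C^2$ and nonnegative. They vanish at $U=0$ and at $U=V$ respectively, and hence so do their first derivatives. Since $\sqrt{I+2U}=I+U+O(|U|^2)$, Taylor's formula gives, as $U,V\to0$,

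$$
w(U)=Q_{\rm el}(U)+o(|U|^2),\qquad \mathrm Dw(U)=\mathrm DQ_{\rm el}(U)+o(|U|), \tag{9}
$$

and $d(U,V)=(1+o(1))Q_{\rm vi}(U-V)$. Consequently, for any $y,\hat y\in\mathcal Q^h$,

$$
\mathcal D^h(y,\hat y)=(1+o(1))\,\|E-\hat E\|\qquad\text{as }\ \|C-I\|_\infty+\|\hat C-I\|_\infty\to0, \tag{10}
$$

uniformly in $h$, $y$ and $\hat y$.

### The function $z$

Let $m(x_1)=|S|^{-1}\int_Sy(x_1,\cdot)$ and $z=(y-m)/h$. Then

$$
F=(m'+h\,\partial_1z\,|\,\bar\nabla z),\qquad\int_Sz=0,\qquad z(0,\cdot)=R_{\rm bc}\bar x. \tag{11}
$$

For $j=0,1,2$, the function $\partial_1^jz$ has mean zero on cross-sections, and $\bar\nabla\partial_1^jz$ consists of two columns of $\partial_1^jF$. Poincaré's inequality on $S$ therefore gives $\|z\|_\infty\lesssim\|F\|_\infty$ and $\|z\|_{W^{k,p}}\lesssim\|F\|_{W^{k,p}}$ for $k=1,2$. Since $0<\beta<\gamma$,

$$
\|z\|_\infty\lesssim1,\qquad\|\nabla z\|_p\lesssim h^{-\beta},\qquad\|\nabla^2z\|_p\lesssim h^{-\gamma}. \tag{12}
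$$

The next lemma is essentially the static compactness and lower bound of [10, 12]. The function $z$ gives it a short proof.

**Lemma 2.** *Assume (6) and $E^h\rightharpoonup G$ in $Y$. Then $G=G[q]$ for a unique $q=(v,R,a,\varphi)\in\mathcal Q^0$, and*

$$
y^h\to v\ \text{ in }H^1(\Omega),\qquad F^h\to R\ \text{ in }L^2(\Omega),\qquad z^h\to R\bar x\ \text{ in }L^2(\Omega).
$$

*In particular $y^h\xrightarrow{\rm rod}q$. Moreover $\liminf\mathcal E^h(t,y^h)\ge J(t,G)$ for every $t$.*

*Proof.* By Lemma 1(a), $G$ determines $q$. So it suffices to prove the convergences along a further subsequence of any given subsequence.

Cover $\omega$, up to finitely many points, by intervals $(\xi,\xi+h)\subset\omega$, with each point in at most two of them. For each interval, apply the rigidity theorem on the fixed domain $(0,1)\times S$ to $h^{-1}y(\xi+hx_1,x_2,x_3)$. This gives a piecewise constant $R^h:\omega\to SO(3)$ with $\|F^h-R^h\|_2\lesssim h$. By (11),

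$$
\frac{F^h-R^h}h=(b^h+\partial_1z^h\,|\,\bar\nabla u^h),\qquad b^h=\frac{m'-R^he_1}h,\qquad u^h=\frac{z^h-R^h\bar x}h.
$$

The left side is bounded in $L^2$. The function $b^h$ depends only on $x_1$, while $\partial_1z^h$ and $u^h$ have mean zero on cross-sections. Hence $b^h$, $z^h$ and $u^h$ are bounded in $L^2(\omega)$, $H^1(\Omega)$ and $L^2(\omega;H^1(S))$ respectively. Pass to weak limits $b$, $z^0$ and $u$.

By Rellich's theorem, $R^h\bar x=z^h-hu^h\to z^0$ strongly in $L^2$. Since $x_2$ and $x_3$ are linearly independent in $L^2(S)$, the columns $R^he_2$ and $R^he_3$ converge strongly in $L^2(\omega)$. So does their cross product $R^he_1$. Thus $R^h\to R$ in $L^2$, with $R\in SO(3)$ a.e. and $z^0=R\bar x$.

In the same way, $z^0\in H^1(\Omega)$ gives $R\in H^1(\omega)$, and the trace condition in (11) gives $R(0)=R_{\rm bc}$. Also $F^h\to R$, so $\nabla y^h\to(Re_1\,|\,0)$ in $L^2$. With the boundary condition, this gives $y^h\to v:=v_{\rm bc}+\int_0^{x_1}Re_1$ in $H^1$.

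In the identity

$$
E^h=\operatorname{sym}\Big[\frac{(F^h+R^h)^\top}2\cdot\frac{F^h-R^h}h\Big],
$$

the first factor converges strongly in $L^2$ and the second weakly. Therefore

$$
G=\operatorname{sym}\big[R^\top(b+R'\bar x\,|\,\bar\nabla u)\big]=\Lambda(K_R,R^\top b,R^\top u).
$$

By Lemma 1(a), $G=G[q]$ for a state $q$ whose first two components are $(v,R)$.

Finally, (8) and (9) give $\mathcal E^h_{\rm el}(y^h)=\int_\Omega Q_{\rm el}(E^h)+o(1)$. The lower bound follows from weak lower semicontinuity, $\mathcal E^h_{\rm sg}\ge0$ and $y^h\to v$ in $H^1$. ∎

## 5. The lower bound for the slopes

**Lemma 3.** *In the situation of Lemma 2, for every $t$,*

$$
\liminf_{h\to0}|\partial\mathcal E^h(t)|(y^h)\ge\|\operatorname{grad}J(t,G)\|.
$$

*Proof.* Fix smooth maps $A:\bar\omega\to\mathrm{Skew}$, $g:\bar\omega\to\mathbb R^3$ and $\psi:\bar\Omega\to\mathbb R^3$ that vanish at $x_1=0$. They do not depend on $h$, and constants below may depend on them. Put

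$$
\nu=\int_0^{x_1}Am'+hAz+hg+h^2\psi.
$$

Then $\nu\in W^{3,p}$ and $\nu(0,\cdot)=0$. By (11),

$$
\nabla_h\nu=AF+hB,\qquad B=(A'z+g'+h\,\partial_1\psi\,|\,\bar\nabla\psi). \tag{13}
$$

For fixed small $h$, (8) gives $\det F\ge\frac12$, and $\nabla_h\nu$ is bounded. So $y+s\nu\in\mathcal Q^h$ for small $|s|$. Let $\delta$ denote the derivative at $s=0$ along this line, at fixed $h$. Along the line, $F$ and $C$ are polynomials in $s$ with coefficients in $W^{2,p}\subset L^\infty$. Hence (H1), (H3) and (8) allow us to differentiate the energy under the integral sign.

*Step 1: the strain.* We have $\delta F=AF+hB$. Since $F^\top AF$ is skew,

$$
\delta C=2h\operatorname{sym}(F^\top B),\qquad \delta E=\operatorname{sym}(F^\top B).
$$

Both $F$ and $B$ are bounded in $L^\infty$, and both converge in $L^2$ by Lemma 2. Thus

$$
\delta E\to\Gamma:=\Lambda(R^\top A'R,\ R^\top g',\ R^\top\psi)\qquad\text{strongly in }Y. \tag{14}
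$$

The triples $(A',g',\psi)$ are dense in $L^2(\omega;\mathrm{Skew}\times\mathbb R^3\times H^1(S;\mathbb R^3))$. The map $(K,b,u)\mapsto(R^\top KR,R^\top b,R^\top u)$ is an isometric bijection of that space. So the fields $\Gamma$ obtained in (14) are dense in $X$.

*Step 2: elastic energy and load.* By (8), (9), (14) and $E\rightharpoonup G$,

$$
\delta\mathcal E^h_{\rm el}=\int_\Omega h^{-1}\mathrm Dw(hE):\delta E=2(E,\delta E)_{\rm el}+o(1)\to2(G,\Gamma)_{\rm el}.
$$

By (13), $\nabla_h\nu\to AR$ in $L^2$. Since $\nu(0,\cdot)=0$, it follows that $\nu\to\int_0^{x_1}ARe_1$ in $H^1(\Omega)$. Comparing with (3), where now $\tilde K=R^\top A'R$, we obtain

$$
\delta\mathcal E^h_{\rm el}-\langle l(t),\nu\rangle\to(\operatorname{grad}J(t,G),\Gamma). \tag{15}
$$

*Step 3: the regularization.* By (12), $B$ satisfies the same bounds as $F$:

$$
\|B\|_\infty\lesssim1,\qquad\|\nabla B\|_p\lesssim h^{-\beta},\qquad\|\nabla^2B\|_p\lesssim h^{-\gamma}.
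$$

The product rule gives

$$
\begin{aligned}
\|\nabla\delta C\|_p&\lesssim h\big(\|\nabla F\|_p+\|\nabla B\|_p\big)&&\lesssim h^{1-\beta},\\
\|\nabla\delta F-A\nabla F\|_p&\lesssim\|F\|_p+h\|\nabla B\|_p&&\lesssim1,\\
\|\nabla^2\delta F-A\nabla^2F\|_p&\lesssim\|F\|_{W^{1,p}}+h\|\nabla^2B\|_p&&\lesssim h^{-\beta}+h^{1-\gamma}.
\end{aligned}
$$

For $j=1,2$, differentiating $H_j(e^{sA}Z)=H_j(Z)$ gives $\mathrm DH_j(Z)[AZ]=0$. So the terms $A\nabla F$ and $A\nabla^2F$ do not contribute to $\delta\mathcal E^h_{\rm sg}$.

By (H3) and (7), the $L^{p/(p-1)}$ norms of $\mathrm DH_0(\nabla C)$, $\mathrm DH_1(\nabla F)$ and $\mathrm DH_2(\nabla^2F)$ are $O(h^{\alpha(p-1)})$, $O(h^{-\beta(p-1)})$ and $O(h^{-\gamma(p-1)})$ respectively. Hölder's inequality and (H4) now give

$$
|\delta\mathcal E^h_{\rm sg}|\lesssim h^{-\alpha}h^{1-\beta}+h^\beta+h^\gamma(h^{-\beta}+h^{1-\gamma})\to0. \tag{16}
$$

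*Step 4: conclusion.* Let $\Gamma\ne0$, so that $\delta E\ne0$ for small $h$. By (8) and (10), $\mathcal D^h(y,y+s\nu)>0$ for small $s\ne0$, and

$$
\limsup_{s\to0}\frac{\mathcal D^h(y,y+s\nu)}{|s|}\le(1+o(1))\|\delta E\|,
$$

where $o(1)\to0$ as $h\to0$. Use $y+s\nu$, with both signs of $s$, in the definition of the slope. By (14)–(16),

$$
|\partial\mathcal E^h(t)|(y^h)\ge\frac{|\delta\mathcal E^h_{\rm el}+\delta\mathcal E^h_{\rm sg}-\langle l(t),\nu\rangle|}{(1+o(1))\|\delta E\|}\longrightarrow\frac{|(\operatorname{grad}J(t,G),\Gamma)|}{\|\Gamma\|}.
$$

Taking the supremum over the dense set of $\Gamma$ from Step 1 proves the lemma. ∎

## 6. Proof of Theorem A

*A priori bounds.* For $y\in\mathcal Q^h$, (H1) and the boundary condition give $\|y\|_{H^1}\le c_1(1+\mathcal E^h_{\rm el}(y)^{1/2})$. Since $l$ is bounded, Young's inequality gives a constant $c_2$, independent of $h$, $t$ and $y$, with

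$$
\mathcal E^h_{\rm el}(y)+\mathcal E^h_{\rm sg}(y)+\|y\|_{H^1}\le2\mathcal E^h(t,y)+c_2. \tag{17}
$$

Let $e^h(t)=\mathcal E^h(t,y^h(t))$. By (2) and (17), $\dot e^h\le\|\dot l\|_{(H^1)^*}(2e^h+c_2)$. Gronwall's lemma bounds $e^h$ uniformly for small $h$. So $y^h(t)$ satisfies (6) and is bounded in $H^1$, uniformly in $t$.

Let $\sigma^h(t)\ge0$ be the number that turns (2) into an equality when it replaces the slope. Then $\sigma^h$ is measurable, $\sigma^h(t)\ge|\partial\mathcal E^h(t)|(y^h(t))$ for a.e. $t$, and

$$
e^h(t)+\frac12\int_0^t\big(|\dot y^h|^2+(\sigma^h)^2\big)=e^h(0)-\int_0^t\langle\dot l,y^h\rangle. \tag{18}
$$

In particular, the metric derivatives $|\dot y^h|$ are bounded in $L^2(0,T)$.

*Compactness.* By (8) and (10), the Green strain $t\mapsto E^h(t)$ is absolutely continuous in $Y$, and

$$
\|\dot E^h\|\le(1+o(1))\,|\dot y^h|\qquad\text{a.e., uniformly in }t. \tag{19}
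$$

So $E^h$ is bounded in $H^1(0,T;Y)$. Any sequence $h\to0$ has a subsequence along which $E^h\rightharpoonup G$ in this space. Evaluation at a given time is bounded and linear, so $E^h(t)\rightharpoonup G(t)$ for every $t$.

By Lemma 2, for every $t$ we have $G(t)=G[q(t)]$, $\ y^h(t)\xrightarrow{\rm rod}q(t)$ and $y^h(t)\to v(t)$ in $H^1$. Moreover $q(0)=q_0$, and $G\in H^1(0,T;X)$ because $X$ is closed.

*Passage to the limit.* We let $h\to0$ in (18). For the metric derivative we use (19) and weak lower semicontinuity. For $\sigma^h$ we use Lemma 3 and Fatou's lemma. On the right we use the convergence of the initial energies and dominated convergence. This gives, for every $t$,

$$
\limsup_{h\to0}e^h(t)+\frac12\int_0^t\big(\|\dot G\|^2+\|\operatorname{grad}J\|^2\big)\le J(0,G(0))-\int_0^t\langle\dot l,v\rangle.
$$

Combining this with the integral of (5) and the lower bound in Lemma 2, we find

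$$
\limsup_{h\to0}e^h(t)+\frac12\int_0^t\|\dot G+\operatorname{grad}J\|^2\le J(t,G(t))\le\liminf_{h\to0}e^h(t).
$$

Hence $\dot G=-\operatorname{grad}J(t,G)$ a.e., and $e^h(t)\to J(t,G(t))=\mathcal E^0(t,q(t))$ for every $t$. By Lemma 1, $q$ is the unique curve of maximal slope starting at $q_0$. The limit does not depend on the subsequence, so the whole family converges. ∎

## 7. Proof of Theorem B

For $K\in L^2(\omega;\mathrm{Skew})$, let $PK=\Lambda(K,0,0)+\chi_{\rm el}(K)\in X$. Let $X_1$ be the range of $P$, and let $X_0\subset X$ be the subspace of strains with curvature zero. Every $G\in X$ is uniquely of the form $PK+\chi$, where $K$ is its curvature and $\chi\in X_0$.

The minimality of $\chi_{\rm el}=\chi_{\rm vi}$ says that $X_1$ and $X_0$ are orthogonal for both $(\cdot,\cdot)_{\rm el}$ and $(\cdot,\cdot)$. So $X_1$ is the orthogonal complement of $X_0$ in $X$. The map $(v,R)\mapsto PK_R$ is an isometry from $(\mathcal Q^{\rm red},\mathcal D^{\rm red})$ onto $X_1$, and

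$$
J(t,PK_R+\chi)=\mathcal E^{\rm red}(t,v,R)+(\chi,\chi)_{\rm el}\qquad(\chi\in X_0). \tag{20}
$$

By (17), the initial data satisfy (6). By Lemma 2, every weak limit point of $E^h(0)$ has the form $PK_{R_0}+\chi$ with $\chi\in X_0$, and

$$
J(0,PK_{R_0}+\chi)\le\lim_{h\to0}\mathcal E^h(0,y^h(0))=\mathcal E^{\rm red}(0,v_0,R_0).
$$

By (20), $\chi=0$. Therefore Theorem A applies with $G[q_0]=PK_{R_0}$.

Write the strain of the resulting curve as $G(t)=PK_{R(t)}+\chi(t)$, with $\chi(t)\in X_0$. Take the inner product of $\dot G=-\operatorname{grad}J$ with $\chi$. By (20),

$$
\frac12\frac d{dt}\|\chi\|^2=-2(\chi,\chi)_{\rm el}\le0.
$$

Since $\chi(0)=0$, we get $\chi\equiv0$. So $G$ stays in $X_1$, and projecting the ODE onto $X_1$ shows that $G$ solves the gradient flow of $J|_{X_1}$.

By (20), $J|_{X_1}$ is $\mathcal E^{\rm red}$ under the isometry above. Lemma 1(c) shows that $(v,R)$ is the unique curve of maximal slope of the reduced system starting at $(v_0,R_0)$. The convergence of the states and of the energies follows from Theorem A and (20). ∎
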